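\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\ca}{\mathcal A}
\newcommand{\cl}{\mathcal L}
\newcommand{\cs}{\mathcal S}
\newcommand{\ct}{\mathcal T}

\begin{document}

\title[Sharp growth rates for second order in time PDE's]
{Sharp growth rates in the linear stability problem for traveling waves of second order in time PDE's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linearization of a second order in time PDE about a traveling wave has the form $u_{tt}+2\om u_{tx}+Hu=0$. For real $H$ with one negative eigenvalue, a simple kernel and a spectral gap, Stanislavova and Stefanov proved that growing modes exist exactly when $|\om|$ lies below a threshold $\om^*$.

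We determine how fast the solutions grow, for every $\om$ and with no assumption on the kernel or the gap. We obtain an exact formula for the energy norm of the solution operator, and matching upper and lower bounds for its full norm. The square of the unstable eigenvalue is a convex nonincreasing function of $\om^2$. It vanishes at the threshold like $(\om^*-\om)^{2/\al}$ if and only if the solution operator at the threshold grows like $t^{1+\al}$, and every $\al\in(0,2]$ occurs. At the critical speed of the ``good'' Boussinesq equation and of the Klein-Gordon-Zakharov system, the growth is exactly $t^2$.

We also show that the threshold law has no extension to higher Morse index. For each $n\geq 2$, every closed symmetric subset of $\R$ that omits $0$ is the set of stable $\om$ for some $H$ with $n$ negative eigenvalues, a simple kernel and a spectral gap.
\end{abstract}

\maketitle

\section{Introduction and motivation}

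Let $\vp(x+ct)$ be a traveling wave of an equation $u_{tt}+\cl_xu+\mathcal N(u)=0$, on the line or on a circle. In the frame of the wave, the linearized equation is
\begin{equation}\label{lin}
u_{tt}+2\om u_{tx}+Hu=0,
\end{equation}
where $\om=c$ and $H=\cl_x+c^2\p_x^2+\mathcal N'(\vp)$. As in \cite{SS1}, we regard $\om$ as a parameter independent of $H$.

The main theorem of Stanislavova and Stefanov \cite{SS1} is the following. Let $H$ be real and self-adjoint, and let $\p_x$ be bounded relative to $H$. Suppose that $H$ has exactly one negative eigenvalue, which is simple with eigenfunction $\phi$. Suppose also that $0$ is a simple isolated eigenvalue with unit eigenfunction $\psi_0$, and that $\dpr{\phi'}{\psi_0}\neq0$. Then \eqref{lin} has a solution $e^{\la t}\psi$ with $\Re\la>0$ if and only if $|\om|<\om^*$, where
\begin{equation}\label{ss}
\om^*=\frac{1}{2\sqrt{-\dpr{H^{-1}\psi_0'}{\psi_0'}}}\quad\text{if }\dpr{H^{-1}\psi_0'}{\psi_0'}<0,\qquad \om^*=\infty\quad\text{otherwise.}
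\end{equation}
This decides whether a growing mode exists, and it leaves two questions.

\smallskip
{\bf Question 1:} How fast do the solutions of \eqref{lin} grow below, above and at the threshold?

{\bf Question 2:} Is there still a threshold when $H$ has several negative eigenvalues?
\smallskip

Much of the related work counts eigenvalues. The upper bound by the Morse index is due to Shkalikov \cite{Shk}. The theorem of \cite{SS1} was extended to higher dimensions in \cite{SS2}. Bronski, Johnson and Kapitula \cite{BJK} proved an index formula for quadratic pencils of any finite Morse index, under compactness assumptions. It involves the imaginary eigenvalues of negative Krein signature, so it does not by itself identify the stable values of $\om$. For problems with coercive damping, Cheng, Lin and Wang \cite{CLW} have a count that needs no spectral gap.

The closest result on Question 1 is the exponential trichotomy of Lin and Zeng \cite{LZ} for linear Hamiltonian systems. For a spectrally stable problem of Morse index one it gives the upper bound $O(t^3)$. It assumes that the energy is uniformly positive on a complement of its negative and null directions, or else it changes the phase space.

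{\it We answer both questions. For Morse index one we find the exact order of growth for each individual equation, whatever the spectrum of $H$ near zero. For higher index we find all sets that can occur as the set of stable $\om$.}

\subsection{Examples}\label{sec:ex}
We recall the three models of \cite{SS1}, on the whole line. In the first two, $|c|<1$ and $\mu=\sqrt{1-c^2}$.

\subsubsection{The ``good'' Boussinesq equation}
For $p>1$, consider
$$u_{tt}+u_{xxxx}-u_{xx}+(|u|^{p-1}u)_{xx}=0.$$
The profile $\vp$ is the positive even decaying solution of $-\vp''+\mu^2\vp=\vp^p$. The primitive of a perturbation solves \eqref{lin} with
\begin{equation}\label{bous}
H=-\p_x\cl\p_x,\qquad \cl=-\p_x^2+\mu^2-p\vp^{p-1}.
\end{equation}

\subsubsection{The Klein-Gordon-Zakharov (KGZ) system}
The system
$$u_{tt}-u_{xx}+u+nu=0,\qquad n_{tt}-n_{xx}=\tfrac12(u^2)_{xx}$$
has the waves $(\vp,-\vp^2/2\mu^2)$, where $\vp=2\mu\,\mathrm{sech}(x/\mu)$. We take real perturbations and pass to the primitive in the second component. This gives \eqref{lin} with
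\begin{equation}\label{kgz}
\dpr{Hu}{u}=\dpr{\cl_1u_1}{u_1}+\Big\|\mu u_2'+\frac{\vp u_1}{\mu}\Big\|^2,\qquad
\cl_1=-\mu^2\p_x^2+1-\frac{3\vp^2}{2\mu^2}.
\end{equation}

\subsubsection{The beam equation}
For $u_{tt}+u_{xxxx}+u-|u|^{p-1}u=0$ with $p>1$ and $|c|<\sqrt2$, Levandosky \cite{Lev} constructed ground states $\vp$. These are profiles that minimize $\int(u_{xx}^2-c^2u_x^2+u^2)$ at fixed $L^{p+1}$ norm. Here $H=\p_x^4+c^2\p_x^2+1-p|\vp|^{p-1}$.

\subsection{The spectrum of $H$ near zero}
The operators \eqref{bous} and \eqref{kgz} have essential spectrum $[0,\infty)$. They therefore do not satisfy the gap hypothesis of \cite{SS1}, and we shall see that this changes the answer to Question 1. For the beam equation, simplicity of the kernel is assumed in \cite{SS1} and not proved. For these reasons we make no assumption on the nonnegative spectrum of $H$.

\section{Main results}

\subsection{Pencils with one negative eigenvalue}
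Let $X$ be a real Hilbert space and let $H$ be self-adjoint in $X$. Put $V=D(|H|^{1/2})$, so that $V\subset X\subset V^*$. We write $h(u,v)=\dpr{Hu}{v}$ and $h[u]=h(u,u)$, and similarly for other forms. We study
\begin{equation}\label{eq}
u_{tt}+2\om Gu_t+Hu=0,\qquad \om\in\R,
\end{equation}
under two assumptions. With some $\de>0$,
\begin{gather}
\label{A} H\phi=-\de^2\phi,\qquad \|\phi\|=1,\qquad H\geq0\ \text{ on }\{\phi\}^\perp,\\
\label{B} G:V\to V^*\ \text{is bounded},\qquad \dpr{Gu}{v}=-\dpr{Gv}{u}.
\end{gather}
Both follow from the hypotheses of \cite{SS1}, with $G=\p_x$.

Equation \eqref{eq} defines a $C_0$ group $e^{t\ct}$ on $V\times X$, acting on $U=(u,u_t)$. Let
$$
M(t)=\|e^{t\ct}\|_{V\times X\to V\times X},\qquad
N(t)=\sup_{|U|_E\leq1}|e^{t\ct}U|_E,
$$
where $|(u,v)|_E^2=\||H|^{1/2}u\|^2+\|v\|^2$. This seminorm vanishes exactly on the stationary solutions $\ker H\times\{0\}$. In the applications, $N$ thus measures growth modulo translations of the wave. We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ if also $B\lesssim A$. Estimates in $t$ are meant for $t\geq1$, with constants depending on $H,G,\om$.

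Let $\Pi$ and $P_+$ be the spectral projections of $H$ for $\{0\}$ and $(0,\infty)$. They extend to $V^*$, and $\Pi$ maps $V^*$ into $V$. Throughout, $w=4\om^2$. For $u\in V$ and $z\geq0$, set
\begin{equation}\label{forms}
h_w[u]=h[u]+w\|\Pi Gu\|^2,\qquad
k_z[u]=\sup_{0\neq v\in P_+V}\frac{\dpr{Gu}{v}^2}{h[v]+z\|v\|^2}.
\end{equation}
For $z>0$ we have $k_z[u]=\dpr{Gu}{(H+z)^{-1}P_+Gu}$, while $k_0[u]$ may be infinite. Define
\begin{gather}
\label{star} w^*=4(\om^*)^2=\inf\{w>0:\ h_w\geq0\text{ on }V\},\\
\label{f} f(z,w)=\inf_{u\in\ca}\Big(h_w[u]+z\|u\|^2+wz\,k_z[u]\Big),\qquad z>0,
\end{gather}
where $\ca=\{u\in V:\dpr u\phi=1\}$. Put $f(0,w)=\inf_{\ca}h_w$. An infimum over the empty set is $\infty$, and a supremum is $0$.

\begin{theorem}\label{t1}
Assume \eqref{A} and \eqref{B}. Then $\om^*>0$. For each $\om$ there is a probability measure $\nu$ on $[-\de^2,\infty)$ such that $1/f(z,w)=\int(z+\si)^{-1}d\nu(\si)$ for $z>\de^2$. For all $t$,
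\begin{equation}\label{exact}
N(t)=a(t)+\sqrt{a(t)^2-1},\qquad a(t)=1+\de^2\int\frac{1-\cos(t\sqrt\si)}{\si}\,d\nu(\si).
\end{equation}
Moreover, the following hold.
\begin{itemize}
\item[(i)] If $|\om|<\om^*$, then $f(\cdot,w)$ has exactly one positive zero $\la(\om)^2$, where $\la(\om)>0$. The spectrum of $\ct$ off $i\R$ consists of the eigenvalues $\pm\la(\om)$, and $M(t)\asymp N(t)\asymp e^{\la(\om)t}$.
\item[(ii)] If $|\om|\geq\om^*$, then the spectrum of $\ct$ lies in $i\R$, and
\begin{equation}\label{two}
M(t)\asymp\frac{t}{f(t^{-2},w)}.
\end{equation}
\item[(iii)] If $|\om|>\om^*$, then $f(0,w)>0$, $M(t)\asymp t$, and
$$1+\frac{\de^2}{f(0,w)}\leq\sup_tN(t)\leq2+\frac{4\de^2}{f(0,w)}.$$
\item[(iv)] If $|\om|=\om^*$, then $N$ is unbounded and $M(t)/t\to\infty$. Also $N(t)\leq2+\de^2t^2$ and $M(t)\lesssim t^3$.
\end{itemize}
\end{theorem}

The next theorem describes the unstable eigenvalue and relates it to the growth at the threshold. We set $\la(\om)=0$ for $|\om|\geq\om^*$.

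\begin{theorem}\label{t2}
Assume \eqref{A} and \eqref{B}. Then $\la(\om)^2$ is a continuous, nonincreasing and convex function of $\om^2$. Suppose in addition that $\om^*<\infty$.
\begin{itemize}
\item[(i)] For $|\om|\leq\om^*$,
\begin{equation}\label{ell}
\ka\Big(1-\frac{\om^2}{(\om^*)^2}\Big)\leq\la(\om)^2\leq\de^2\Big(1-\frac{\om^2}{(\om^*)^2}\Big),
\end{equation}
where
$$\ka=\sup\Big\{\frac{-h[u]}{\|u\|^2+w^*k_0[u]}:\ 0\neq u\in V,\ h_{w^*}[u]=0\Big\}.$$
For every $H$ and $G$ both constants are optimal. They are approached as $|\om|\to\om^*$ and as $\om\to0$, respectively.
\item[(ii)] The map $\la:[0,\om^*]\to[0,\de]$ is a bijection. If $\Omega$ is its inverse, then at $|\om|=\om^*$, for large $t$,
\begin{equation}\label{scale}
M(t)\asymp\frac{t}{\om^*-\Omega(1/t)}.
\end{equation}
\item[(iii)] Let $0<\al\leq2$. We have $\la(\om)\asymp(\om^*-\om)^{1/\al}$ as $\om\uparrow\om^*$ if and only if $M(t)\asymp t^{1+\al}$ at the threshold. In that case $N(t)\asymp t^\al$ there. Every such $\al$ occurs with $G=\p_x$.
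\end{itemize}
\end{theorem}

{\bf Remarks:}
\begin{itemize}
\item Under the hypotheses of \cite{SS1}, \eqref{star} reduces to \eqref{ss}, by Lemma \ref{rank} below. So Theorem \ref{t1} contains the theorem of \cite{SS1}. If $\om^*<\infty$, the vector $u=H^{-1}\psi_0'$ shows that $\ka>0$. The endpoint $|\om|=\om^*$, which is stable in the sense of \cite{SS1}, therefore always has $N(t)\asymp t^2$ and $M(t)\asymp t^3$ in that setting.
\item The function $\mathcal G$ of \cite{SS1} satisfies $4\om^2\la^2\mathcal G(\om;\la)=f(\la^2,w)$. Our proof of this variational formula adapts the Dirichlet principle of Gaudilli\`ere and Landim \cite{GL} for non-reversible Markov chains.
\item The form $h_w$ is Routh's amended potential. Its positivity corresponds to the constrained positivity used in \cite{GSS}.
\item Formula \eqref{exact} views $e^{t\ct}$ as a group of Lorentz transformations. Such groups were studied by Krein \cite{Kr}. Cases (i), (iii) and (iv) correspond to hyperbolic, elliptic and parabolic isometries of a hyperbolic space, see \cite{DSU}.
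\end{itemize}

\subsection{Pencils with several negative eigenvalues}
The {\it stability set} of $H$ is the set of $\om\in\R$ for which \eqref{lin} has no solution $e^{\la t}\psi$ with $\Re\la>0$ and $0\ne\psi\in V$.

\begin{theorem}\label{t3}
Let $n\geq2$ and $\cs\subset\R$. The following are equivalent.
\begin{itemize}
\item[(a)] $\cs$ is closed, $\cs=-\cs$ and $0\notin\cs$.
\item[(b)] $\cs$ is the stability set of a real operator $H=1-\p_x^2-B$ in $L^2(\R)$, where $B\geq0$ has finite rank, $\dim\ker H=1$, and $H$ has exactly $n$ negative eigenvalues, counted with multiplicity.
\end{itemize}
One can arrange that $M(t)\lesssim t$ for every $\om\in\cs$. The same statements hold for $n=1$ if $H$ is not required to be real.
\end{theorem}

{\bf Remarks:}
\begin{itemize}
\item The stability set may, for instance, be two points or a Cantor set. Thus neither the Morse index condition nor the reality of $H$ can be removed from Theorem \ref{t1}.
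\item The operators in (b) are nonlocal. We do not claim that they arise as linearizations about traveling waves.
\item The construction uses the instability of a mode of negative energy in resonance with the continuous spectrum. For this mechanism see \cite{Gr,LZ}, and for the motion of such an eigenvalue under rank one perturbations see \cite{SWW}. Our task is to switch the resonance off on exactly a prescribed set.
\end{itemize}

\subsection{Applications}
Here $\om=c$, and $H$ is as in Section \ref{sec:ex}.

\begin{theorem}\label{t4}
Let $c^*=\frac12\sqrt{p-1}$ for the Boussinesq equation and $c^*=1/\sqrt2$ for the KGZ system. Let $|c|<1$.
\begin{itemize}
\item If $|c|<c^*$, then $M(t)\asymp N(t)\asymp e^{\la t}$ for some $\la>0$.
\item If $|c|=c^*$, then $N(t)\asymp t$ and $M(t)\asymp t^2$.
\item If $|c|>c^*$, then $N(t)\asymp1$ and $M(t)\asymp t$.
\end{itemize}
\end{theorem}

The values of $c^*$ are known \cite{BS,SS1}, and so is the nonlinear instability of the critical Boussinesq wave \cite{LOWX}. The new point is the exact growth at $c^*$. It is one power of $t$ slower than for any operator covered by the theorem of \cite{SS1}.

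\begin{theorem}\label{t5}
Theorems \ref{t1} and \ref{t2} apply to every ground state of the beam equation, for all $p>1$ and $|c|<\sqrt2$. The growth rate satisfies
$$\la^2\geq p-1-\frac{(p+3)^2c^4}{4(p-1)}.$$
\end{theorem}

We prove Theorem \ref{t1} in Section \ref{s3}, Theorem \ref{t2} in Section \ref{s4} and Theorem \ref{t3} in Section \ref{s5}. The last two sections treat the applications.

\section{Proof of Theorem \ref{t1}}\label{s3}

\subsection{The group and the function $f$}
Let $\ct(u,v)=(v,-Hu-2\om Gv)$, with domain $\{(u,v)\in V\times V:Hu+2\om Gv\in X\}$. If $H$ is replaced by $H+\de^2+1$, this operator is skew-symmetric for the corresponding energy inner product, and $\pm1-\ct$ are onto by the Lax-Milgram lemma. It is then skew-adjoint. The original $\ct$ is a bounded perturbation of it, and so generates a $C_0$ group. Differentiation along classical solutions, followed by a density argument, shows that the group conserves
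$$E[U]=h[u]+\|v\|^2.$$

For spectral questions we complexify, with sesquilinear brackets. Let $L(\la)=\la^2+2\om\la G+H:V\to V^*$. The equation $(\la-\ct)(u,v)=(u_0,u_1)$ is equivalent to
\begin{equation}\label{res}
v=\la u-u_0,\qquad L(\la)u=u_1+(\la+2\om G)u_0.
\end{equation}
Since $\dpr{Gu}{u}$ is imaginary,
\begin{equation}\label{acc}
\Re\big(\bar\la\dpr{L(\la)u}{u}\big)=\Re\la\,\big(|\la|^2\|u\|^2+h[u]\big).
\end{equation}

For real $u\in V$, let $\rho_u$ be the spectral measure of $Gu\in V^*$, restricted to $[0,\infty)$. Then $\int(1+\si)^{-1}d\rho_u<\infty$, and
\begin{equation}\label{m}
m_u(z):=\|\Pi Gu\|^2+zk_z[u]=\int_{[0,\infty)}\frac{z}{z+\si}\,d\rho_u(\si).
\end{equation}
The functional in \eqref{f} is $Q[u]=h[u]+z\|u\|^2+wm_u(z)$. It decreases to $h_w[u]$ as $z\downarrow0$. Hence $f(0+,w)=f(0,w)$. Also, $f$ is nondecreasing in both variables and concave in $w$. As $\|u\|\geq1$ on $\ca$,
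\begin{equation}\label{low}
f(z,w)\geq f(0,w)+z\geq z-\de^2.
\end{equation}

\begin{proposition}\label{p1}
The infimum in \eqref{f} is attained. The function $f=f(\cdot,w)$ extends holomorphically to $\C\setminus(-\infty,0]$, and the following hold.
\begin{itemize}
\item[(a)] Let $\Re\la\neq0$. If $f(\la^2)=0$, then $\la$ is an eigenvalue of $\ct$. Otherwise $\la$ is in the resolvent set and $\dpr{L(\la)^{-1}\phi}{\phi}=1/f(\la^2)$.
\item[(b)] If $f(0)\geq0$, then $f$ has no zeros. If $f(0)<0$, it has exactly one zero $z_0$, which is simple and lies in $(0,\de^2]$.
\item[(c)] $1/f(z)=\int(z+\si)^{-1}d\nu(\si)$ for a probability measure $\nu$. It is supported in $[0,\infty)$, apart from an atom at $-z_0$ when $f(0)<0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $P=\Pi+P_+$ and $\Re\la>0$. By \eqref{acc} and the Lax-Milgram lemma, $PL(\la):PV\to PV^*$ is invertible. So there are a unique $u_\la\in\phi+PV$ and a unique number $F(\la)$ with
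$$L(\la)u_\la=F(\la)\phi.$$
Both are holomorphic in $\la$ and real for real $\la$. If $F(\la)=0$, then $u_\la\in\ker L(\la)$. Otherwise $L(\la)$ is invertible and $\dpr{L(\la)^{-1}\phi}{\phi}=1/F(\la)$.

We claim that $F(\la)=f(\la^2,w)$ for $\la>0$. Put $z=\la^2$, $s=2\om\la$ and $A=H+z$. Let $u_\pm$ and $F_\pm$ correspond to $\pm\om$, so that $(A\pm sG)u_\pm=F_\pm\phi$. Then
$$F_+=\dpr{(A+sG)u_+}{u_-}=\dpr{(A-sG)u_-}{u_+}=F_-.$$
The vectors $u=\frac12(u_++u_-)\in\ca$ and $y=\frac12(u_+-u_-)\in PV$ therefore satisfy
$$Au+sGy=F\phi,\qquad Ay+sGu=0.$$
Thus $y=-sA^{-1}PGu$. Since $s^2=wz$, the bilinear form of $Q$ satisfies, for all $v\in V$,
$$Q(u,v)=\dpr{Au}{v}+s^2\dpr{Gv}{A^{-1}PGu}=\dpr{Au+sGy}{v}=F\dpr\phi v.$$
It follows that $Q[u+v]=F+Q[v]\geq F$ for $v\in PV$. This proves the claim and shows that $u$ is a minimizer. In particular $F$ is even in $\om$. Replacing $(\la,\om)$ by $(-\la,-\om)$ does not change $L$, so (a) follows from \eqref{res}.

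Next, $F(\la)=\dpr{L(\la)u_\la}{u_\la}$ and $h[u_\la]\geq-\de^2$. By \eqref{acc}, $(F(\la)+\de^2)/\la$ has positive real part in the right half-plane. We take real parts, for $\la>0$, in its Herglotz representation and obtain
\begin{equation}\label{herg}
f(z)=-\de^2+bz+\int_{[0,\infty)}\frac{z}{z+\si}\,d\rho(\si),
\end{equation}
with $b\geq0$ and a positive measure $\rho$ such that $\int(1+\si)^{-1}d\rho<\infty$. This extends to $\C\setminus(-\infty,0]$ by analyticity. As $\la\to+\infty$, $\la(\la-\ct)^{-1}(0,\phi)\to(0,\phi)$. By \eqref{res} this gives $\la^2/F(\la)\to1$, so $b=1$.

Hence $\Im f(z)/\Im z\geq1$ off the real axis, and $f'\geq1$ on $(0,\infty)$. With \eqref{low}, this proves (b). Finally, $-1/f$ maps the upper half-plane into itself, and $iy/f(iy)\to1$ as $y\to\infty$. Its Herglotz representation is therefore the one in (c), with total mass one. The support is found by Stieltjes inversion.
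\end{proof}

\subsection{The threshold}

\begin{lemma}\label{thr}
We have $w^*>0$, and $f(0,w)$ is negative, zero or positive according as $w<w^*$, $w=w^*$ or $w>w^*$. If $w^*<\infty$, there are $\eta\in P_+X$ and $\psi\in\ker H$ such that
\begin{equation}\label{dual}
\de^2\dpr u\phi=\dpr{H^{1/2}P_+u}{\eta}+w^*\dpr{Gu}{\psi},\qquad u\in V.
\end{equation}
\end{lemma}

\begin{proof}
Since $h_w\geq0$ on $\{\phi\}^\perp$, we have $h_w\geq0$ on $V$ if and only if $f(0,w)\geq0$. The function $f(0,\cdot)$ is concave and nondecreasing, and lies between $-\de^2$ and $-\de^2+w\|\Pi G\phi\|^2$. So it is continuous, $w^*>0$, it is negative on $[0,w^*)$, and $f(0,w^*)=0$ if $w^*<\infty$.

In the latter case, give $P_+X\times\ker H$ the squared norm $\|\eta\|^2+w^*\|\psi\|^2$. Let $(\eta,\psi)$ be the point of least norm in the closure of the affine set $\{(H^{1/2}P_+u,\Pi Gu):u\in\ca\}$. Its squared norm is $f(0,w^*)+\de^2=\de^2$. So its inner product with every point of the set is $\de^2$, which gives \eqref{dual}. Taking $u=\phi$ shows that $\psi\neq0$. For $w>w^*$ and $u\in\ca$, \eqref{dual} and the Cauchy-Schwarz inequality give
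$$\de^4\leq\big(h_w[u]+\de^2\big)\Big(\|\eta\|^2+\frac{(w^*)^2}{w}\|\psi\|^2\Big).$$
The second factor is smaller than $\de^2$, whence $f(0,w)>0$.
\end{proof}

Proposition \ref{p1} and Lemma \ref{thr} prove the spectral statements in Theorem \ref{t1}. The next lemma computes $w^*$ when the kernel is simple.

\begin{lemma}\label{rank}
Let $\ell$ be a symmetric form with negative index one on a real vector space, let $\zeta$ be a vector and let $w>0$. The form $\ell_w[y]=\ell[y]+w\,\ell(\zeta,y)^2$ is nonnegative if and only if $\ell[\zeta]<0$ and $w\geq-1/\ell[\zeta]$.
\end{lemma}

\begin{proof}
If $\ell[\zeta]<0$, write $y=\beta\zeta+y_1$ with $\ell(\zeta,y_1)=0$. Then $\ell[y_1]\geq0$ and $\ell_w[y]=\beta^2\ell[\zeta](1+w\ell[\zeta])+\ell[y_1]$, which settles this case.

Suppose that $\ell[\zeta]\geq0$ and $\ell_w\geq0$. We apply the Cauchy-Schwarz inequality to $\ell_w(\zeta,y)=(1+w\ell[\zeta])\ell(\zeta,y)$ and get
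$$w\,\ell(\zeta,y)^2\leq\frac{w\ell[\zeta]}{1+w\ell[\zeta]}\,\ell_w[y]\leq\ell_w[y].$$
Thus $\ell\geq0$, a contradiction.
\end{proof}

With $\ell=h$ and $\zeta=H^{-1}\psi_0'$, this identifies \eqref{star} with \eqref{ss}.

\subsection{The energy norm: proof of \eqref{exact}}
Let $u(t)$ be the solution with data $(\phi,0)\in D(\ct)$, and put $a(t)=\dpr{u(t)}{\phi}$. Then $u_t$ is the solution with data $(0,\de^2\phi)$. By \eqref{res}, for large $\la$ the Laplace transform of $a'$ is
$$\frac{\de^2}{f(\la^2)}=\de^2\int\frac{d\nu(\si)}{\la^2+\si}.$$
So $a'(t)=\de^2\int\si^{-1/2}\sin(t\sqrt\si)\,d\nu$, and $a$ is the function in \eqref{exact}. In particular $a\geq1$.

Let $e=(\phi/\de,0)$. Then $E[e]=-1$, $E\geq0$ on the $E$-orthogonal complement of $e$, and $|U|_E^2=E[U]+2E(U,e)^2$. Conservation of $E$ gives
$$|e^{t\ct}U|_E^2=E[U]+2E(U,e^{-t\ct}e)^2,\qquad E(e^{-t\ct}e,e)=E(e,e^{t\ct}e)=-a(t).$$
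Write $a(t)=\cosh d$ with $d\ge0$. Then $e^{-t\ct}e=(\cosh d)e+W$, where $E(W,e)=0$ and $E[W]=\sinh^2d$. Decompose $U=\beta e+U_1$ with $E(U_1,e)=0$, and put $\gamma=E[U_1]^{1/2}$. Then $|U|_E^2=\beta^2+\gamma^2$ and
\begin{align*}
|e^{t\ct}U|_E^2&\leq-\beta^2+\gamma^2+2(|\beta|\cosh d+\gamma\sinh d)^2\\
&=(\beta^2+\gamma^2)\cosh2d+2|\beta|\gamma\sinh2d\leq e^{2d}|U|_E^2.
\end{align*}
Equality holds for $U=W-(\sinh d)e$ if $d>0$, and for $U=e$ if $d=0$. So $N(t)=e^d$, which is \eqref{exact}. Note that $a\leq N\leq2a$.

\subsection{The full norm}
Every solution $v$ satisfies $\|v(t)\|\leq\|v(0)\|+\int_0^t\|v_t\|\,ds$. With $I(t)=\int_0^ta(s)\,ds$, we obtain
\begin{equation}\label{up}
a(t)\lesssim M(t)\lesssim a(t)+I(t).
\end{equation}
If $w<w^*$, the atom of $\nu$ gives $a(t)=Ce^{\la(\om)t}+O(t^2)$ with $C>0$. This proves (i).

Now let $w\geq w^*$, so that $\nu$ is supported in $[0,\infty)$. For real $y$,
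$$1-\cos y\leq\frac52\,\frac{y^2}{1+y^2},\qquad 1-\frac{\sin y}{y}\geq\frac16\,\frac{y^2}{1+y^2}.$$
Hence
\begin{equation}\label{aI}
a(t)\leq1+\frac{5\de^2}{2f(t^{-2})},\qquad I(t)-t\geq\frac{\de^2t}{6f(t^{-2})}.
\end{equation}
Since $f$ is increasing, for $t\geq1$ we get $I(t)\asymp I(t)-t\asymp t/f(t^{-2})$. Then \eqref{up} gives the upper bound in \eqref{two}.

For the lower bound, let $u$ again have data $(\phi,0)$, and put $y=\int_0^t(u(s)-\phi)\,ds$. Integration of \eqref{eq} gives
\begin{equation}\label{int}
u_t+2\om G(u-\phi)+H\int_0^tu\,ds=0.
\end{equation}
Applying $\Pi$ and integrating again, we find $2\om\Pi Gy=-\Pi u$. As $\om\neq0$, it follows that $|\dpr{Gy}{\psi}|\lesssim M(t)$.

Given $\ve>0$, choose $v\in P_+V$ with $\|\eta-H^{1/2}v\|\leq\ve$. Testing \eqref{int} against $v$ gives $|h(y,v)|\leq C_\ve M(t)$. Conservation of $E$ gives $\|H^{1/2}P_+u(s)\|\leq\de a(s)$, so that $\|H^{1/2}P_+y\|\leq\de I(t)$. We insert $y$ into \eqref{dual} and obtain
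$$\de^2(I(t)-t)\leq\ve\de I(t)+C_\ve M(t).$$
For small $\ve$ the first term on the right can be absorbed. This proves \eqref{two}.

If $w>w^*$, then $\int\si^{-1}d\nu=1/f(0,w)<\infty$. So $a\leq1+2\de^2/f(0,w)$, and $I(t)/t\to1+\de^2/f(0,w)$ by dominated convergence. With \eqref{two}, this gives (iii).

If $w=w^*$, then $f(t^{-2})\to0$. By \eqref{two} and \eqref{aI}, $M(t)/t\to\infty$ and $a$ is unbounded. The upper bounds in (iv) follow from $a\leq1+\de^2t^2/2$ and from \eqref{low}. \qed

\section{Proof of Theorem \ref{t2}}\label{s4}

\subsection{Convexity}
Write $\Lambda(w)=\la(\om)^2$. In the quadrant $z>0$, $w\geq0$, we have $z\geq\Lambda(w)$ exactly when $f(z,w)\geq0$, that is, when
\begin{equation}\label{epi}
h[u]+z\|u\|^2+w\,m_u(z)\geq0
\end{equation}
for all $u\in\ca$. So $\Lambda$ is nonincreasing. For convexity it suffices to show that each single $u$ defines a convex set of $(z,w)$. This is clear if $h[u]\geq0$ or $\rho_u=0$. Otherwise \eqref{epi} reads
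$$w\geq\frac{|h[u]|}{m_u(z)}-\frac{\|u\|^2}{g(z)},\qquad g(z)=\int\frac{d\rho_u(\si)}{z+\si}.$$
The function $m_u$ is positive and concave, so $1/m_u$ is convex. The Cauchy-Schwarz inequality gives $2(g')^2\leq gg''$, so $1/g$ is concave. The right-hand side is therefore convex in $z$, as required.

Being convex, $\Lambda$ is continuous on $(0,\infty)$. The bounds $z-\de^2\leq f(z,w)\leq z-\de^2+wm_\phi(z)$ show that $\Lambda(0+)=\Lambda(0)=\de^2$.

\subsection{Proof of \eqref{ell}}
Let $w^*<\infty$. Since $\Lambda$ is convex and $\Lambda(w^*)=0$, the ratio $\Lambda(w)/(1-w/w^*)$ is nonincreasing on $[0,w^*)$. It starts at $\de^2$ and tends to a limit $\ka_0\geq0$. In particular $\Lambda$ is strictly decreasing on $[0,w^*]$. It remains to show that $\ka_0=\ka$.

Let $h_{w^*}[u]=0$, $h[u]<0$ and $k_0[u]<\infty$. We may normalize so that $u\in\ca$. For $w<w^*$, \eqref{epi} at $z=\Lambda(w)$ gives
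$$0\leq(1-w/w^*)\,h[u]+\Lambda(w)\big(\|u\|^2+w^*k_0[u]\big).$$
Hence $\ka_0\geq\ka$.

For the converse we may assume $\ka_0>0$. Let $u_w$ be the minimizer in \eqref{f} at $z=\Lambda(w)$. The minimum is zero, so $w\|\Pi Gu_w\|^2\leq-h[u_w]\leq\de^2$ and
$$h_{w^*}[u_w]+z\big(\|u_w\|^2+wk_z[u_w]\big)=(w^*-w)\|\Pi Gu_w\|^2.$$
Since $z\geq\ka_0(1-w/w^*)$, it follows that, as $w\uparrow w^*$,
$$h_{w^*}[u_w]\to0,\qquad \|u_w\|^2+wk_z[u_w]\leq-\frac{w^*}{\ka_0w}\,h[u_w].$$
Thus $u_w$ is bounded in $V$, and a subsequence converges weakly to some $u\in\ca$. The forms $h$, $h_{w^*}$ and $k_{z'}$, for fixed $z'>0$, are weakly lower semicontinuous on $\ca$. Also $k_{z'}$ increases to $k_0$ as $z'\downarrow0$. So $h_{w^*}[u]=0$ and $\|u\|^2+w^*k_0[u]\leq-h[u]/\ka_0$. This gives $\ka\geq\ka_0$.

\subsection{Growth at the threshold}
For small $z>0$ let $w(z)=4\Omega(\sqrt z)^2\in[w^*/2,w^*)$, so that $f(z,w(z))=0$. We compare the slope of the concave function $f(z,\cdot)$ on $[w(z),w^*]$ with its slopes on $[w(z),2w^*]$ and on $[0,w(z)]$. This gives
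$$\frac{f(0,2w^*)}{2w^*}\leq\frac{f(z,w^*)}{w^*-w(z)}\leq\frac{2\de^2}{w^*}.$$
The left-hand side is positive by Lemma \ref{thr}. Now \eqref{scale} follows from \eqref{two}. Both conditions in (iii) are then equivalent to $f(z)=f(z,w^*)\asymp z^{\al/2}$ for $0<z\leq1$.

Assume this. Then $N(t)\lesssim t^\al$ by \eqref{aI}. For the lower bound, we split the integral for $1/f(\ve z)$ at $\si=z$:
$$\frac1{f(\ve z)}\leq\frac{\nu([0,z])}{\ve z}+\frac2{f(z)}.$$
For a small fixed $\ve$, the left-hand side is at least $3/f(z)$. So $\nu([0,z])\gtrsim z^{1-\al/2}$. Since $1-\cos y\geq y^2/3$ for $|y|\leq1$, we conclude that
$$N(t)\geq a(t)\geq\tfrac13\de^2t^2\nu([0,t^{-2}])\gtrsim t^\al.$$

\subsection{Every exponent occurs}
On the circle, let $H\cos x=-\de^2\cos x$, $H\sin x=0$, and let $H=1-\p_x^2$ on the other Fourier modes. Then $f(z,w)=z-\de^2+w$. This gives $\al=2$, with equality on both sides of \eqref{ell}.

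Let $0<\al<2$, $X=L^2(\R)$ and $V=H^1(\R)$. Choose real even unit vectors $\psi_0$ and $g_1$, such that $\hat\psi_0$ is supported in $1\leq|\xi|\leq2$ and $\hat g_1$ is a multiple of $|\xi|^{(\al-1)/2}\mathbf 1_{|\xi|<1}$. Put
$$g=\tfrac{\sqrt3}2\psi_0+\tfrac12g_1,\qquad \zeta=\tfrac12\psi_0+\tfrac{\sqrt3}2g_1,$$
$$\ell[y]=\|y\|^2-\frac{\dpr y{\psi_0'}^2}{\|\psi_0'\|^2}-2\dpr yg^2,\qquad h[u]=\ell[u'].$$
Derivatives of $H^1$ functions are dense in $L^2$. So \eqref{A} holds, with $\phi$ odd, and $\ker H=\R\psi_0$. We have $\ell(\zeta,y)=-\dpr{\psi_0}y$ and $\ell[\zeta]=-\frac12$, so $w^*=2$ by Lemma \ref{rank}.

All our forms split into even and odd parts, so we may take $u$ odd in \eqref{f}. On the span of $\psi_0$ and $g_1$, the form $\ell[y]+2\dpr y{\psi_0}^2$ has eigenvalues $0$ and $2$, with null vector $\zeta$. Hence $h_2[u]\asymp\operatorname{dist}(u',\R\zeta)^2$ for odd $u$.

To estimate $k_z[u]$, we need only even $v\perp\psi_0$ in \eqref{forms}. For these, $h[v]=\|(v-\beta\psi_0)'\|^2$ with a suitable $\beta$. The frequencies $1\leq|\xi|\leq2$ contribute at least $\beta^2$ to this norm. So $\|v'\|\leq3h[v]^{1/2}$, and therefore $k_z[u]\leq9\|u\|^2$. Consequently
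$$f(z,2)\asymp\inf\big\{\|u'-\beta\zeta\|^2+z\|u\|^2:\ u\in\ca\text{ odd},\ \beta\in\R\big\}.$$
Without the constraint, Plancherel's theorem gives, for $z\leq1$,
$$\min_u\big(\|u'-\beta\zeta\|^2+z\|u\|^2\big)=\beta^2\int\frac{z}{z+\xi^2}|\hat\zeta|^2d\xi\asymp\beta^2z^{\al/2}.$$
On $\ca$ we have $\de^2=-h(u,\phi)\lesssim\|u'\|$. So either $|\beta|\gtrsim1$ or $\|u'-\beta\zeta\|\gtrsim1$, and $f(z,2)\gtrsim z^{\al/2}$. The unconstrained minimizer for $\beta=1$ is odd, and $u'\to\zeta$ as $z\to0$. It thus satisfies $\de^2\dpr u\phi^2\geq-h[u]\to\frac12$. After normalization it gives $f(z,2)\lesssim z^{\al/2}$. \qed

\section{Proof of Theorem \ref{t3}}\label{s5}

Assume (b). For $\Re\la\neq0$, $L(\la)$ is a finite rank perturbation of an invertible operator, by \eqref{acc}. The eigenvalues with $\Re\la>0$ are therefore the zeros of a determinant. It is holomorphic in $\la$, jointly continuous in $(\la,\om)$, and nonzero for large real $\la$. By Hurwitz's theorem the unstable $\om$ form an open set. This set contains $0$. It is symmetric, because the adjoint of $L(\la)$ is the pencil for $-\om$ evaluated at $\bar\la$. This proves (a).

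Now assume (a), and fix $\om_0>0$ with $\cs\cap(-\om_0,\om_0)=\emptyset$. The set
$$K=\{1/(4\om^2):\om\in\cs\}\cup\{0\}$$
is compact. We work on the Fourier side, where $G=i\xi$. We build $H$ as a direct sum of blocks on disjoint sets of frequencies.

\subsection{Construction of the main block}
Fix $b\geq20$ with $b>4/\om_0^2$, and put
$$A=b^2+3b+1,\qquad J=[2-b,-2],\qquad \Sigma=J\cup[b-1,b+1].$$
The main block is $H_g=1+\xi^2-\dpr\cdot gg$ on the complex space $L^2(\Sigma)$, with a real function $g$ to be chosen. For real $\tau$,
$$L(i\tau)=p(\xi)-\dpr\cdot gg,\qquad p(\xi)=\xi^2-2\om\tau\xi+1-\tau^2.$$
If $\om\tau\neq0$ and $r,q$ are the roots of $p$, then
\begin{equation}\label{W}
r+q=2\om\tau,\qquad 1-rq=\tau^2,\qquad \frac1{4\om^2}=W(r,q):=\frac{1-rq}{(r+q)^2}.
\end{equation}

We shall take $g^2$ close to a point mass $A$ at $\xi=b$. The eigenvalue condition is then approximately $p(b)=A$, which leads to the polynomials
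$$p_y(\xi)=\xi^2+(3+y/b)\xi+1-y,\qquad-\tfrac12\leq y\leq4b.$$
We have $p_y(-2)<0$ and $p_y(2-b)\geq b^2-15b+19>0$. So $p_y$ has a root $r(y)$ in the interior of $J$. Since $p_y(b)=A$, the other root is $q_0(r(y))$, where
$$q_0(r)=b-\frac A{b-r}\in(-1,b/2),\qquad r\in J.$$
At these two roots, $W=y/(3+y/b)^2$.

Every closed subset of $\R^2$ is the zero set of a smooth real function. Let $\gamma(r,q)$ be such a function for the set
$$Z=\{r\notin\operatorname{int}J\}\cup\{r+q\leq-1,\ 1-rq\leq2b,\ W(r,q)\in K\}.$$
Let $\beta\geq0$ be smooth, positive exactly on $(-1,1)$, with $\|\beta\|_{L^2}=1$. For small $\ve>0$ and a real function $\mathbf q\in H^1(J)$ close to $q_0$, set
$$g=g_1+\ve g_2,\qquad g_1(\xi)=\sqrt{A/\ve}\,\beta\Big(\frac{\xi-b}\ve\Big),\qquad g_2(\xi)=\gamma(\xi,\mathbf q(\xi))\mathbf 1_J(\xi).$$
Since $g_2$ vanishes at the ends of $J$, it belongs to $H^1(\R)$. For $(r,q)\in J\times(-1,b/2)$, define
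\begin{align*}
\Phi(r,q)&=\mathrm{p.v.}\!\int\frac{g^2\,d\xi}{(\xi-r)(\xi-q)}\\
&=\int\frac{A\beta(s)^2\,ds}{(b+\ve s-r)(b+\ve s-q)}
+\frac{\ve^2}{r-q}\Big(\mathrm{p.v.}\!\int_J\frac{g_2^2\,d\xi}{\xi-r}-\int_J\frac{g_2^2\,d\xi}{\xi-q}\Big).
\end{align*}
The last expression makes sense for $\ve\leq0$ as well.

We choose $\mathbf q$ so that $\Phi(r,\mathbf q(r))=1$ on $J$. The map $(\ve,\mathbf q)\mapsto\Phi(\cdot,\mathbf q(\cdot))$ is $C^1$ from a neighborhood of $(0,q_0)$ in $\R\times H^1(J)$ into $H^1(J)$. Indeed, composition with smooth functions is smooth on the algebra $H^1(J)$, the Hilbert transform is bounded on $H^1(\R)$, and the values of $\mathbf q$ have distance at least one from $J$. At $\ve=0$ the map is $A/((b-r)(b-\mathbf q))$. It equals $1$ at $q_0$, and its derivative in $\mathbf q$ there is multiplication by $1/(b-q_0)$. The implicit function theorem gives solutions $\mathbf q=q_\ve$, with $q_\ve\to q_0$ in $H^1(J)$ as $\ve\to0$.

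With this choice $g_2$ is bounded in $H^1$. Hence $\p_q\Phi>0$ on $J\times(-1,b/2)$ for small $\ve$, and on that set
\begin{equation}\label{uniq}
\Phi(r,q)=1\quad\Longleftrightarrow\quad q=q_\ve(r).
\end{equation}
As $\ve\to0$, $\int g^2/(1+\xi^2+s)\,d\xi\to A/(1+b^2+s)$. The limit is larger than $1$ for $s=0$ and smaller than $1$ for $s=4b$. So $H_g$ is invertible and has exactly one negative eigenvalue, which lies in $(-4b,0)$. The conserved form $E$ on $L^2(\Sigma)^2$ is thus given by a bounded invertible operator with one negative eigenvalue.

All smallness conditions on $\ve$ below are independent of $\om$.

\subsection{Stability for $\om\in\cs$}
We have $0<1/(4\om^2)\leq1/(4\om_0^2)<b/16$. The function $y/(3+y/b)^2$ is negative at $y=-\frac12$ and equals $b/16$ at $y=b$. For small $\ve$, the intermediate value theorem therefore gives $y\in[-\frac12,b]$ such that $r=r(y)$ and $q=q_\ve(r)$ satisfy $W(r,q)=1/(4\om^2)$. Also $r+q\leq-1$ and $1-rq\leq2b$. Thus $(r,q)\in Z$ and $g_2(r)=0$.

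Put $\tau=(r+q)/(2\om)$. Then $p=(\xi-r)(\xi-q)$. Let $u=g/p$. Hardy's inequality gives $\|g_2/(\xi-r)\|\leq2\|g_2'\|$, so $u\in L^2(\Sigma)$ and $\|u\|_{L^2(J)}=O(\ve)$. Moreover $\dpr ug=\Phi(r,q)=1$, so that $L(i\tau)u=0$. The eigenvector $(u,i\tau u)$ of $\ct$ has energy
$$h[u]+\tau^2\|u\|^2=\int(2\om\tau\xi+2\tau^2)|u|^2d\xi=\frac{y-3b}A+o(1)<0,$$
where the error tends to zero with $\ve$, uniformly in $y$. Its $E$-orthogonal complement is invariant under the group, and $E$ is coercive there. So the group is bounded on the main block.

\subsection{Instability for $\om\notin\cs$}
The case $\om=0$ is clear, so let $\om\neq0$. We use Pontryagin's theorem \cite{Pon} in the following form. Suppose that a Hermitian form $E$ on a complex Hilbert space is given by a bounded invertible operator whose negative spectral subspace has dimension one. Then every bounded $E$-symmetric operator has an eigenvector with $E\leq0$.

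Applied to $i\ct$, this gives an eigenvector $(u,\la u)$ of $\ct$ with $h[u]+|\la|^2\|u\|^2\leq0$. If $\Re\la\neq0$ we are done: $L(\la)$ is Fredholm of index zero and $L(\la)^*=L(-\bar\la)$, so both $\la$ and $-\bar\la$ are eigenvalues.

Suppose that $\la=i\tau$ with $\tau$ real. Then $y:=\tau^2\leq4b$. Since $h[u]\leq0$, we have $\|u\|\leq|\dpr ug|$. We normalize so that $\dpr ug=1$. Then $\|u\|\leq1$ and $pu=g$.

As $u\in L^2$, $p$ has no zero in $(b-\ve,b+\ve)$. Also $\int g_1^2/p=1-\ve\dpr u{g_2}=1+O(\ve)$. By the mean value theorem, $p(\xi_1)=A+O(\ve)$ at some $\xi_1\in(b-\ve,b+\ve)$. Solving for the linear coefficient of $p$, we find
$$-2\om\tau=3+y/b+O(\ve).$$
So $p$ is close to $p_y$, and it has real roots $r\in\operatorname{int}J$ and $q\in(-1,b/2)$.

Using $u\in L^2$ again, we get $g_2(r)=0$. Then $\Phi(r,q)=\dpr ug=1$, and \eqref{uniq} gives $q=q_\ve(r)$. Hence $\gamma(r,q)=g_2(r)=0$, so that $W(r,q)\in K$. By \eqref{W} this means $\om\in\cs$, a contradiction.

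\subsection{The remaining blocks}
The sets $\Sigma$ and $-\Sigma$ are disjoint. On $-\Sigma$ we place the mirror image of the main block, defined by $g(-\xi)$. The map $u(\xi)\mapsto\overline{u(-\xi)}$ intertwines the two groups. The sum of the two blocks is therefore a real operator with two negative eigenvalues and stability set $\cs$. The other blocks lie on disjoint sets in $|\xi|>b+1$, and they are stable for all $|\om|\geq\om_0$.

To add two negative eigenvalues, take $H_g$ on an interval $[b_1,b_1+1]$, together with its mirror image. Choose $g$ constant, with $\int g^2/(1+\xi^2)$ so slightly above $1$ that the negative eigenvalue exceeds $-\om_0^2b_1^2$. For $|\om|\geq\om_0$ and $\tau=-\om b_1$, the operator $L(i\tau)\geq H_g+\om^2b_1^2$ is coercive. If $u=e^{i\tau t}v$ is a solution, then $\|v_t\|^2+\dpr{L(i\tau)v}v$ is conserved. So the group is bounded on this block. We use $\lfloor n/2\rfloor-1$ such pairs.

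To create the kernel, take a set $b_0\leq|\xi|\leq b_0+1$. Let $g_e$ be a positive constant on it with $\int g_e^2/(1+\xi^2)=1$, and let $g_o=i\operatorname{sgn}(\xi)g_e$. Consider the real operator
$$H=1+\xi^2-\dpr\cdot{g_e}g_e-s\dpr\cdot{g_o}g_o.$$
For $s\neq1$ its kernel is spanned by a unit vector $\psi_0$ proportional to $g_e/(1+\xi^2)$. If $n$ is even, take $s=0$. Then $H\geq0$, and conservation of energy gives $M(t)\lesssim t$. If $n$ is odd, take $s>1$. The block then has one negative eigenvalue, and
$$\dpr{H^{-1}G\psi_0}{G\psi_0}=\int\frac{|G\psi_0|^2}{1+\xi^2}-\frac s{s-1}\Big|\int\frac{G\psi_0\,\bar g_o}{1+\xi^2}\Big|^2.$$
The last integral is a nonzero multiple of $\int|\xi|g_e^2/(1+\xi^2)^2$. So this expression tends to $-\infty$ as $s\downarrow1$, and we can arrange $\om^*<\om_0$. Theorem \ref{t1} gives $M(t)\lesssim t$ for $|\om|\geq\om_0$.

On all remaining frequencies we let $H=1+\xi^2$. This proves (b). For the non-real example with $n=1$, we use only the main block and the kernel block with $s=0$. \qed

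\section{Linear growth analysis for the Boussinesq and KGZ models}\label{s6}

We prove Theorem \ref{t4} for both models at once.

\subsection{The threshold}
In both cases $h[u]=\ell[Du]$, where $\ell$ is a bounded form on a space $Y$, and $D:V\to Y$ is injective with dense range.
\begin{itemize}
\item For \eqref{bous}: $V=H^2$, $Y=H^1$, $D=\p_x$ and $\ell[y]=\dpr{\cl y}y$.
\item For \eqref{kgz}: $V=H^1\times H^1$, $Y=H^1\times L^2$, $D=\operatorname{diag}(1,\p_x)$ and $\ell[y]=\dpr{\cl_1y_1}{y_1}+\|\mu y_2+\vp y_1/\mu\|^2$.
\end{itemize}
The function $\vp'$ has exactly one zero. By Sturm's theory, $\cl$ and $\cl_1$ each have one negative eigenvalue and kernel $\R\vp'$. So $\ell$ has negative index one, \eqref{A} and \eqref{B} hold, $\ker H=\R\psi_0$ and $\ker\ell=\R D\psi_0$. With a normalizing constant $C_0>0$, we have, respectively,
$$\psi_0=C_0\vp,\qquad\psi_0=C_0\Big(\vp',-\frac{\vp^2}{2\mu^2}\Big).$$

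Let $\dot\vp=\p\vp/\p(\mu^2)$. As in \cite{SS1}, differentiation of the profile equations gives $\cl\dot\vp=-\vp$ and $\cl_1\dot\vp=\vp''-\vp^3/(2\mu^4)$. Hence the Schwartz functions
$$\zeta=C_0\dot\vp,\qquad\zeta=C_0\Big(\dot\vp,\ \frac{\vp^2}{2\mu^4}-\frac{\vp\dot\vp}{\mu^2}\Big)$$
satisfy $\ell(\zeta,Du)=-\dpr{u'}{\psi_0}$. In the notation of Lemma \ref{rank}, $h_w[u]=\ell_w[Du]$.

In the first case $\|\vp\|^2$ is proportional to $\mu^{(5-p)/(p-1)}$. In the second, $\|\vp'\|^2$ and $\int\vp^4$ are proportional to $\mu$ and $\mu^5$. This gives, respectively,
$$\ell[\zeta]=-\frac{5-p}{4(p-1)\mu^2},\qquad\ell[\zeta]=-\frac1{4\mu^2}.$$
By Lemma \ref{rank} and the density of $DV$, $w^*=-1/\ell[\zeta]$ if $\ell[\zeta]<0$, and $w^*=\infty$ otherwise. So $4c^2-w^*$ has the sign of $|c|-c^*$, and Theorem \ref{t1} settles the cases $|c|\neq c^*$.

For $|c|=c^*$, by \eqref{two} and Theorem \ref{t2}(iii), it suffices to prove that
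\begin{equation}\label{goal}
f(\la^2,w^*)\asymp\la\qquad\text{as }\la\downarrow0.
\end{equation}
Put $z=\la^2$ and $\theta_\la(x)=\theta(\la x)$, where $\theta\in C_c^\infty(\R)$ equals $1$ near zero.

\subsection{The upper bound in \eqref{goal}}
We first show that
\begin{equation}\label{sup}
\|v\|_\infty^2\lesssim h[v]^{1/2}\|v\|,\qquad v\in P_+V.
\end{equation}
Consider the subspace $\{y\in Y:\ell(y,D\phi)=0,\ \dpr y{D\psi_0}=0\}$. The form $\ell$ is nonnegative on it. A null vector would lie in $\ker\ell$, and hence vanish. Since $\ell$ is the sum of a coercive form and a compact one, it is coercive on this subspace.

Write $v=\tilde v+\beta\psi_0$ with $\dpr{D\tilde v}{D\psi_0}=0$. Then $D\tilde v$ lies in the subspace, so $\|\tilde v'\|^2\lesssim\ell[D\tilde v]=h[v]$. Integration by parts gives $|\beta|\lesssim\|v\|$. Thus $\|\tilde v\|_\infty^2\lesssim\|\tilde v'\|\|\tilde v\|\lesssim h[v]^{1/2}\|v\|$. Finally $|\beta|=|\dpr{\tilde v}{\psi_0}|\lesssim\|\tilde v\|_\infty$, which proves \eqref{sup}.

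By \eqref{forms} and \eqref{sup}, $k_z[u]\lesssim\la^{-1}\|u'\|_{L^1}^2$. Let $\chi$ be a bounded smooth function with $D\chi=\zeta$, and take $u=\theta_\la\chi$. Then
$$\|Du-\zeta\|_Y^2\lesssim\la,\qquad\|u\|^2\lesssim\la^{-1},\qquad\|u'\|_{L^1}\lesssim1.$$
Since $\zeta\in\ker\ell_{w^*}$, we have $h_{w^*}[u]=\ell_{w^*}[Du-\zeta]\lesssim\la$. Also $\de^2\dpr u\phi^2\geq-h[u]\to1/w^*$. Using $u/\dpr u\phi$ in \eqref{f}, we obtain $f(z,w^*)\lesssim\la$.

\subsection{The lower bound in \eqref{goal}}
Let $u$ be the minimizer in \eqref{f} at $(z,w^*)$, and let $\beta=\dpr{u'}{\psi_0}$. By Lemma \ref{thr},
$$0<f(0,2w^*)\leq h_{w^*}[u]+w^*\beta^2\leq f(z,w^*)+w^*\beta^2.$$
So $|\beta|\gtrsim1$ for small $\la$.

Let $\Theta=\theta_\la$ in the Boussinesq case and $\Theta=(0,\theta_\la)$ in the KGZ case. The last component of $\psi_0$ has nonzero integral, so $|\dpr\Theta{\psi_0}|\gtrsim1$. Moreover $\|D\Theta\|_Y^2\lesssim\la$ and $\|\Theta\|^2\lesssim\la^{-1}$. Hence
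$$|\dpr\Theta\phi|=\de^{-2}|h(\Theta,\phi)|\lesssim\la^{1/2},\qquad h[P_+\Theta]+z\|P_+\Theta\|^2\lesssim\la.$$
We pair $u'$ with $\Theta=\dpr\Theta\phi\phi+\dpr\Theta{\psi_0}\psi_0+P_+\Theta$ and find
$$\beta\dpr\Theta{\psi_0}=-\dpr u{\Theta'}+\dpr\Theta\phi\dpr u{\phi'}-\dpr{u'}{P_+\Theta}.$$
Therefore $1\lesssim\la(\|u\|^2+k_z[u])\lesssim\la^{-1}f(z,w^*)$. This proves \eqref{goal}. \qed

\section{Proof of Theorem \ref{t5}}

The second variation at a constrained minimizer gives $h[u]\geq0$ whenever $\dpr u{|\vp|^{p-1}\vp}=0$. The profile equation gives
$$h[\vp]=-(p-1)\big(\|\vp''\|^2-c^2\|\vp'\|^2+\|\vp\|^2\big)<0.$$
So \eqref{A} holds, and \eqref{B} is clear since $V=H^2$.

As $\vp'\in\ker H$, we have $m_\vp(z)=\|\vp'\|^2$. We apply \eqref{epi} to $\vp/\dpr\vp\phi$, with $w=4c^2$, and let $z\downarrow\la^2$. This yields
$$\la^2\|\vp\|^2\geq(p-1)\int\Big(\xi^4-\frac{p+3}{p-1}c^2\xi^2+1\Big)|\hat\vp|^2d\xi.$$
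Minimizing the polynomial over $\xi$ gives the stated bound. \qed

\end{document}
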